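\documentclass[a4paper,english,fontsize=10pt,parskip=half,abstracton]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\operatorname{C}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}

\title{Sharp bounds for Loewy lengths of centers of blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

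\begin{document}
\frenchspacing
\maketitle

\begin{abstract}\noindent
Let $B$ be a $p$-block of a group algebra $FG$ with defect group $D$ of order $p^d$, and let $LL(ZB)$ denote the Loewy length of its center. For non-abelian $D$ we prove $LL(ZB)\le p^{d-2}+1$. This bound is attained for every $p$ and every $d\ge3$, and for odd $p$ we determine all blocks which attain it. The proof rests on the fact that every block satisfies $LL(ZB)\le LL(FA)$ for some abelian subgroup $A\le D$. We also obtain $LL(ZB)\le LL(FD)$, with equality exactly for nilpotent blocks with abelian defect groups. These results settle several problems of Külshammer, Otokita and Sambale.
\end{abstract}

\section{Introduction}

In this paper we determine how large the Loewy length of the center of a block with non-abelian defect groups can be. Throughout, $G$ is a finite group, $F$ is an algebraically closed field of characteristic $p>0$, and $B$ is a block of $FG$ with defect group $D$ of order $p^d$. Okuyama~\cite{Okuyama} proved $LL(ZB)\le p^d$, and Külshammer and Sambale~\cite[Theorem~1]{KS} proved $LL(ZB)\le LL(FD)$ for abelian $D$. For non-abelian $D$, the main theorem of Külshammer, Otokita and Sambale~\cite[Theorem~3]{KOS} states that
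\[LL(ZB)<\min\{p^{d-1},4p^{d-2}\}.\]
The strongest later estimates known to us are due to Otokita~\cite[Theorem~8]{Otokita}. He showed $LL(ZB)<3p^{d-2}$ unless $D$ is extraspecial of order $p^3$ and exponent $p\ge5$, and he gave smaller bounds for controlled blocks and for the defect groups
\[W_{p^d}:=\langle x,y,z\mid x^{p^{d-2}}=y^p=z^p=[x,y]=[x,z]=1,\ [y,z]=x^{p^{d-3}}\rangle.\]
Our main result (Theorem~\ref{main}) is the inequality
\[LL(ZB)\le p^{d-2}+1\]
for all blocks with non-abelian defect groups. It is optimal for every $p$ and every $d\ge3$. In \cite{KOS} it was left open whether such a block can satisfy $LL(ZB)>p^{d-2}$ when $p$ is odd. By Theorem~\ref{odd}, this happens if and only if $D\cong W_{p^d}$ and the inertial quotient of $B$ is non-trivial and centralizes $\Z(D)$. For $p=2$ we determine the defect groups which occur in the extremal case, but we do not list the blocks.

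The starting point is a bound for arbitrary blocks (Theorem~\ref{absub}):
\[LL(ZB)\le\max\{LL(FA):A\le D\text{ abelian}\}.\]
It implies the inequality $LL(ZB)\le LL(FD)$, which was suggested for non-abelian $D$ in the introduction of \cite{KS}. We also confirm the conjecture, made there for abelian $D$, that equality forces $B$ to be nilpotent. Further consequences are the optimal bound in terms of the order and the exponent of $D$, and a strong form of the conjecture at the end of \cite{Otokita}.

Our notation follows \cite{KS,KOS}. For subpairs, fusion systems and other standard block theory we refer to \cite{Linckelmann}. The center and the radical of an algebra $\Lambda$ are $Z\Lambda$ and $J\Lambda$, and $LL(\Lambda)$ is the least $n$ with $(J\Lambda)^n=0$. For $a\in FG$, the coefficient of $g\in G$ in $a$ is $a(g)$, and $a^0$ is the part of $a$ supported on the $p$-regular elements. The sum of the elements of $U\subseteq G$ is $U^+$. If a group $H$ acts on a group $A$, then $FA^H$ is the algebra of fixed points in $FA$. The Brauer homomorphism of a $p$-subgroup $P$ is $\Br_P$, and $\Br_u:=\Br_{\langle u\rangle}$. A \emph{$B$-subsection} $(u,b)$ consists of a $p$-element $u$ and a block $b$ of $F\C_G(u)$ with $\Br_u(1_B)1_b=1_b$. The \emph{inertial quotient} of $B$ is the $p'$-group $I(B):=\N_G(D,b_D)/D\C_G(D)$, where $(D,b_D)$ is a maximal $B$-subpair. We will often use the formula
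\begin{equation}\label{type}
LL(FA)=1+\sum_{i=1}^r(p^{a_i}-1)\qquad\text{for }A\cong C_{p^{a_1}}\times\ldots\times C_{p^{a_r}}.
\end{equation}

\section{Results}

The Reynolds ideal $RFG$ is the intersection of $ZFG$ with the socle of $FG$. By \cite{Reynolds}, an element $y\in ZFG$ lies in $RFG$ if and only if $y(us)=y(s)$ whenever $u$ is a $p$-element and $s\in\C_G(u)$ is $p$-regular. The idea of testing this condition by Brauer homomorphisms is taken from \cite[Proposition~2]{KS} (see also \cite[Lemma~6]{Otokita}). What we add is the factor $u-1$ in the following lemma. It lies in $JZF\C_G(u)$, so we can pass to a centralizer without shortening a given product of radical elements.

\begin{Lemma}\label{exchange}
Let $y\in ZFG$ with $y\cdot JZFG\ne0$. Then $(u-1)\Br_u(y)\ne0$ for some $p$-element $u\in G$.
\end{Lemma}
\begin{proof}
Since $JZFG\subseteq JFG$, we have $y\notin RFG$. Choose a $p$-element $u$ and a $p$-regular $s\in\C_G(u)$ with $y(us)\ne y(s)$. The coefficient of $us$ in $(u-1)\Br_u(y)$ is $y(s)-y(us)\ne0$.
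\end{proof}

\begin{Proposition}\label{chain}
Let $z_1,\ldots,z_m\in JZB$ with $z_1\cdots z_m\ne0$, and put $b_0:=B$. There are pairwise commuting $p$-elements $u_1,\ldots,u_m\in G$ and blocks $b_i$ of $F\C_G(U_i)$, where $U_i:=\langle u_1,\ldots,u_i\rangle$, such that $(u_i,b_i)$ is a $b_{i-1}$-subsection and
\begin{equation}\label{eqchain}
(u_1-1)\cdots(u_i-1)\Br_{U_i}(z_{i+1}\cdots z_m)1_{b_i}\ne0
\end{equation}
for $i=1,\ldots,m$.
\end{Proposition}
\begin{proof}
With $U_0:=1$, the relation \eqref{eqchain} holds for $i=0$. Suppose that $u_j$ and $b_j$ have been found for $j<i$, and let $H:=\C_G(U_{i-1})$. Since $U_{i-1}\le\Z(H)$, the element
\[y:=(u_1-1)\cdots(u_{i-1}-1)\Br_{U_{i-1}}(z_{i+1}\cdots z_m)1_{b_{i-1}}\]
belongs to $ZFH$. It is not annihilated by the nilpotent element $\Br_{U_{i-1}}(z_i)\in ZFH$. By Lemma~\ref{exchange} there are a $p$-element $u_i\in H$ and a block $b_i$ of $F\C_H(u_i)=F\C_G(U_i)$ with $(u_i-1)\Br_{u_i}(y)1_{b_i}\ne0$. In particular, $\Br_{u_i}(1_{b_{i-1}})1_{b_i}$ is non-zero and hence equal to $1_{b_i}$. As $\Br_{u_i}$ is multiplicative on $ZFH$ and fixes $u_1,\ldots,u_{i-1}$, we obtain \eqref{eqchain}.
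\end{proof}

\begin{Theorem}\label{absub}
Let $B$ be a block of $FG$ with defect group $D$. Then
\[LL(ZB)\le\max\{LL(FA):A\le D\text{ abelian}\}.\]
\end{Theorem}
\begin{proof}
We may assume that $m:=LL(ZB)-1>0$ and apply Proposition~\ref{chain}. Then $(u_1-1)\cdots(u_m-1)\ne0$, so the abelian group $U_m$ satisfies $LL(FU_m)>m$. Being central in $\C_G(U_m)$, it lies in a defect group of $b_m$. Moreover, every defect group of $b_i$ lies in a defect group of $b_{i-1}$. Therefore $U_m$ is conjugate to a subgroup of $D$.
\end{proof}

For the finer results we need some known facts. Let $P\le G$ be a $p$-subgroup and $c$ a block of $F\C_G(P)$ with defect group $\Z(P)$. Since this defect group is central, $a\mapsto a1_c$ is an isomorphism $F\Z(P)\to Zc$. Hence there is a homomorphism of algebras
\[\pi_{P,c}\colon ZFG\to F\Z(P)\qquad\text{with}\qquad\Br_P(z)1_c=\pi_{P,c}(z)1_c,\]
and its image is fixed elementwise by $\N_G(P,c)$. Once a maximal $B$-subpair $(D,b_D)$ is chosen, we write $\pi_B$ for the restriction of $\pi_{D,b_D}$ to $ZB$.

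\begin{Lemma}\label{known}
Let $B$ be a block of $FG$ with defect group $D$ and inertial quotient $I$.
\begin{enumerate}[(i)]
\item The image of $\pi_B$ is $F\Z(D)^I$.
\item If $B$ is nilpotent, then $ZB\cong ZFD$ and $l(B)=1$. If $D$ is abelian, then $B$ is nilpotent if and only if $I=1$, and in that case $\pi_B\colon ZB\to FD$ is an isomorphism.
\item If $D$ is abelian, then $D=\C_D(I)\times[D,I]$ and $ZB\cong F\C_D(I)\otimes Z\overline B$, where $\overline B$ is a block with defect group $[D,I]$ and inertial quotient $I$, acting in the given way. If $[D,I]$ is cyclic, then $LL(Z\overline B)=\frac{|[D,I]|-1}{|I|}+1$.
\item We have $(z1_B)^0=z^01_B$ for $z\in ZFG$. In particular, $1_B^0=1_B$. The space $\{z^0:z\in ZB\}$ has dimension $l(B)$.
\item If $ZB$ is a symmetric algebra, then $B$ is nilpotent.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (i) is \cite[Proposition~(III)1.1]{Broue}. Part (ii) is contained in \cite{BrouePuig}, except for the last assertion, which follows from (i) by comparing dimensions. The tensor decomposition in (iii) combines \cite[Theorem~2]{Watanabe} and \cite[Theorem~7]{KOW}, as explained in the proof of \cite[Corollary~5]{KS}. For the cyclic case see \cite[Corollary~2.8]{KKS}. Part (iv) is a standard consequence of block orthogonality (see \cite{Iizuka}), and (v) follows from \cite[Theorems~3 and 5]{OT}.
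\end{proof}

For an abelian $p$-group $A$, the linear map
\[\Gamma\colon JFA\to F\otimes_{\mathbb F_p}A/\Phi(A),\qquad a-1\mapsto1\otimes a\Phi(A)\quad(a\in A)\]
has kernel $(JFA)^2$. It was applied to coprime actions in \cite[Lemma~4]{KS}. We need it for arbitrary actions.

\begin{Lemma}\label{linear}
Let $H$ be a group acting on an abelian $p$-group $A$. Then $\Gamma(J(FA^H))\subseteq F\otimes\C_A(H)\Phi(A)/\Phi(A)$. In particular, $\C_A(H)\le\Phi(A)$ implies $J(FA^H)\subseteq(JFA)^2$.
\end{Lemma}
\begin{proof}
The space $J(FA^H)$ is spanned by the sums $\sum_{a\in O}(a-1)$, where $O$ is an $H$-orbit on $A$. Such a sum is mapped to $1\otimes w\Phi(A)$ with $w:=\prod_{a\in O}a\in\C_A(H)$.
\end{proof}

We can now settle the two problems from \cite{KS} mentioned in the introduction.

\begin{Theorem}\label{FD}
Let $B$ be a block of $FG$ with defect group $D$. Then $LL(ZB)\le LL(FD)$. Equality holds if and only if $D$ is abelian and $B$ is nilpotent.
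\end{Theorem}
\begin{proof}
If $A<D$, then $A^+$ spans the last non-zero power of $JFA$, and $A^+(g-1)\ne0$ for $g\in D\setminus A$. Thus $LL(FA)<LL(FD)$. By Theorem~\ref{absub} and Lemma~\ref{known}(ii), it remains to exclude a block with $D$ abelian, $I:=I(B)\ne1$ and $LL(ZB)=LL(FD)$.

Take such a block with $|I|$ minimal. Local algebras satisfy $LL(\Lambda_1\otimes\Lambda_2)=LL(\Lambda_1)+LL(\Lambda_2)-1$, so by Lemma~\ref{known}(iii) we may assume that $\C_D(I)=1$. Let $m:=LL(FD)-1$. Since $I\ne1$, we have $|D|\ge3$ and $m\ge2$. Proposition~\ref{chain} provides $z_2,\ldots,z_m\in JZB$ and a $B$-subsection $(u,b)$ with
\[(u-1)\Br_u(z_2\cdots z_m)1_b\ne0.\]
After conjugation, $1\ne u\in D$ and $(D,b_D)$ is a maximal $b$-subpair. Then $LL(Zb)=LL(FD)$ and $I(b)=\C_I(u)<I$. By minimality, $I(b)=1$. Applying the isomorphism $\pi_b$ and Lemma~\ref{linear}, we get
\[0\ne(u-1)\pi_B(z_2)\cdots\pi_B(z_m)\in(JFD)^{2m-1}.\]
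This forces $2m-1\le m$, a contradiction.
\end{proof}

For non-abelian defect groups, the critical case will be the one in which $D$ has an abelian maximal subgroup. The next two lemmas deal with it. The first begins with the argument of \cite[Proposition~8]{KS}. Whenever $D$ is non-abelian of order $p^d$, we write
\[q:=p^{d-2}.\]

\begin{Lemma}\label{fixed}
Let $D$ be a non-abelian group of order $p^d$ with an abelian maximal subgroup $A$. Then $J(FA^D)^q=0$. If $J(FA^D)^{q-1}\ne0$, then $A$ is cyclic, or $\Z(D)$ is cyclic of order $q$.
\end{Lemma}
\begin{proof}
Let $M:=D'\Z(D)\le A$. Since $D'\le\Phi(D)$ and $D$ is non-abelian, $D/M$ is not cyclic. Hence $|M|\le q$. The space $J(FA^D)$ is spanned by the elements $w-1$ with $w\in\Z(D)$ and by orbit sums $aU^+$ with $a\in A$, $U\subseteq D'$ and $|U|=p$. Therefore $J(FA^D)\subseteq JFM\cdot FA$, and the first claim follows from $LL(FM)\le|M|$.

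Suppose that $J(FA^D)^{q-1}\ne0$ and that $A$ is not cyclic. By \eqref{type}, $M$ is cyclic of order $q$. Thus $A\cong C_q\times C_p$ and $\Phi(A)=\Phi(M)$. If $\Z(D)<M$, then $q>p$ and $\Z(D)\le\Phi(A)$. Lemma~\ref{linear} then gives $2(q-1)\le LL(FA)-1=q+p-2$, which contradicts $q>p$. Hence $\Z(D)=M$.
\end{proof}

\begin{Lemma}\label{local}
Let $B$ be a block of $FG$ with non-abelian defect groups of order $p^d$. Let $(u,b)$ be a $B$-subsection and $(A,b_A)$ a maximal $b$-subpair such that $A$ is abelian and $LL(FA)>q$. Choose a maximal $B$-subpair $(D,b_D)$ containing $(A,b_A)$, and put $\pi:=\pi_{A,b_A}$. Then
\begin{enumerate}[(i)]
\item $|D:A|=p$ and $\pi(JZB)\subseteq J(FA^D)$.
\item If $z\in(JZB)^{q-1}$ and $(u-1)\Br_u(z)1_b\ne0$, then $\pi(z)\ne0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Note that $u\in A$, so $(A,b_A)$ is indeed a $B$-subpair, and $b_A$ has defect group $A$. From $|A|\ge LL(FA)>q$ we get $|D:A|=p$. Hence $D$ normalizes $(A,b_A)$, and (i) follows. We also have $u\notin\Z(D)$, since otherwise $(D,b_D)$ would be a $b$-subpair.

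Next we determine $A$ by means of \eqref{type}. If $A$ has rank at least $3$, then $q\ge p^2$ and $LL(FA)\le q/p+2(p-1)\le q$. If $A$ is a product of two cyclic groups of order at least $p^2$, then $q\ge p^3$ and $LL(FA)\le q/p+p^2-1\le q$. Therefore $A$ is cyclic or $A\cong C_q\times C_p$.

Let $z$ be as in (ii). Since $\pi(z)=\pi_b(\Br_u(z)1_b)$, it suffices by Lemma~\ref{known}(ii) to show that $I:=I(b)$ is trivial. Assume that $I\ne1$. Then $A=Q\times T$ with $1\ne u\in Q:=\C_A(I)$ and $T:=[A,I]\ne1$. So $Q$ and $T$ are cyclic, $\{|Q|,|T|\}=\{q,p\}$, and $p$ is odd. By Lemma~\ref{known}(iii) we may identify
\[Zb=F[t]/(t^{|Q|})\otimes Y,\]
where $Y$ is a local algebra with $LL(Y)\le(|T|+1)/2$. Our hypothesis implies $(JZb)^q\ne0$. If $|T|=q>p$, this yields $q\le p-1+(q-1)/2$, which is impossible for $q\ge p^2$. Hence $|T|=p$, $|Q|=q$ and $\Phi(A)=\Phi(Q)$.

If $Q\le\Z(D)\Phi(A)$, then $Q=(Q\cap\Z(D))\Phi(Q)$ and thus $u\in Q\le\Z(D)$, which is false. Hence the group $Q/\Phi(A)$ of order $p$ meets $\Z(D)\Phi(A)/\Phi(A)$ trivially. The elements of $\pi(JZB)$ are fixed by both $I$ and $D$, so Lemma~\ref{linear} gives $\pi(JZB)\subseteq(JFA)^2$. In other words,
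\[\Br_u(JZB)1_b\subseteq N:=\pi_b^{-1}((JFA)^2).\]

We compute the ideal $N$. Every $y\in JY$ satisfies $y^{p-1}=0$, as $(p+1)/2\le p-1$. On the other hand, $FA\cong F[X_1,X_2]/(X_1^q,X_2^p)$ shows that the elements of $JFA\setminus(JFA)^2$ have non-zero $(p-1)$-th power. Thus $JY\subseteq N$, and clearly $t^2\in N$. The ideal generated by $t^2$ and $JY$ has codimension $1$ in $JZb$. Moreover, $N\subsetneq JZb$, because $FQ\subseteq\pi_b(Zb)$ by Lemma~\ref{known}(i). It follows that $N$ is generated by $t^2$ and $JY$, and
\[N^{q-1}=\sum_{i+j=q-1}t^{2i}(JY)^jZb.\]
A non-zero summand requires $i\le(q-1)/2$ and $j\le(p-1)/2$, and hence $q=p$ and $i=j=(p-1)/2$. This summand is annihilated by $t$ and by $JY$. Consequently, $(u-1)\Br_u(z)1_b\in JZb\cdot N^{q-1}=0$, contrary to the hypothesis.
\end{proof}

We come to the main theorem, which strengthens \cite[Theorem~3]{KOS} and \cite[Theorem~8]{Otokita}.

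\begin{Theorem}\label{main}
Let $B$ be a block of $FG$ whose defect group $D$ is non-abelian of order $p^d$. Then
\[LL(ZB)\le p^{d-2}+1.\]
If equality holds, then $D\cong W_{p^d}$, or $D$ is a dihedral, semidihedral or (generalized) quaternion $2$-group.
\end{Theorem}
\begin{proof}
We may assume that $m:=LL(ZB)-1\ge q$. Choose $z_1,\ldots,z_m\in JZB$ with non-zero product, and let $u_i$, $U_i$ and $b_i$ be as in Proposition~\ref{chain}. Put $A:=U_m$. As in the proof of Theorem~\ref{absub}, we have $LL(FA)>m\ge q$, and there are defect groups $D_i$ of $b_i$ with
\[A\le D_m\le\ldots\le D_0.\]
Since $|A|>q$ and $D_0$ is non-abelian, $|D_0:A|=p$. Since $D_m$ centralizes $A$, we have $D_m=A$. Let $i\ge1$ be minimal with $D_i=A$. Then $D_{i-1}=D_0$.

We apply Lemma~\ref{local} to the block $b_{i-1}$ and its subsection $(u_i,b_i)$. Replacing $D$ by a conjugate, we denote the subpairs in that lemma by $(A,b_A)\le(D,b_D)$. Then $(D,b_D)$ is a maximal subpair for each of $b_0,\ldots,b_{i-1}$. The $m-1$ elements
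\[(u_j-1)1_{b_{i-1}}\quad(j<i),\qquad\Br_{U_{i-1}}(z_j)1_{b_{i-1}}\quad(j>i)\]
lie in $JZb_{i-1}$, and by \eqref{eqchain} their product satisfies the hypothesis of Lemma~\ref{local}(ii). Therefore
\begin{equation}\label{product}
\prod_{j<i}(u_j-1)\prod_{j>i}\pi_{A,b_A}(z_j)\ne0,
\end{equation}
and all $m-1$ factors lie in $J(FA^D)$. Lemma~\ref{fixed} yields $m=q$, which proves the inequality.

The same lemma shows that $D$ has a cyclic maximal subgroup or a cyclic center of index $p^2$. In the first case it is well known that $D$ is the modular group $M_{p^d}$ or one of the $2$-groups in the statement. In the second case $D$ is isomorphic to $M_{p^d}$, $W_{p^d}$ or $Q_8$ by \cite[Lemma~9]{KS}. Finally, $M_8$ is dihedral, and for $D\cong M_{p^d}$ with $p^d\ne8$ one has $LL(ZB)\le p^{d-2}$ by \cite[Proposition~10]{KS}.
\end{proof}

For $p=2$, blocks with $LL(ZB)=2^{d-2}+1$ appear in \cite[Proposition~7]{KOS}. The following construction works for all primes.

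\begin{Proposition}\label{sharp}
The bound in Theorem~\ref{main} is attained for every prime $p$ and every $d\ge3$.
\end{Proposition}
\begin{proof}
For $p>2$, let $D:=W_{p^d}$, and let $\alpha\in\Aut(D)$ fix $x$ and invert $y$ and $z$. For $p=2$, let $D$ be the central product of $\langle x\rangle\cong C_q$ and $Q_8$, and let $\alpha$ fix $x$ and act with order $3$ on $Q_8$. In both cases $\C_D(\alpha)=\Z(D)=\langle x\rangle$. The group $G:=D\rtimes\langle\alpha\rangle$ satisfies $\C_G(D)\le D$, so $FG$ is a block with defect group $D$. The conjugacy class $K$ of $\alpha$ has length $p^2$, whence $K^+\in JZFG$. Since $K$ is $p$-regular and $x$ is central, the products $wk$ with $w\in\langle x\rangle$ and $k\in K$ are pairwise distinct. Thus
\[0\ne\langle x\rangle^+K^+=(x-1)^{q-1}K^+\in(JZFG)^q.\qedhere\]
\end{proof}

In fact, every group listed in Theorem~\ref{main} occurs. The construction above covers $Q_8$ and all $W_{p^d}$ except $W_8\cong D_8$. For $D_8$ one can take $G=S_4$, where the sum of the transpositions squares to the sum of the $3$-cycles. For the remaining $2$-groups see the computations in the proof of \cite[Proposition~7]{KOS}.

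Next we take the exponent of $D$ into account and improve \cite[Theorem~6]{KOS}. The bound in part (i) below was known in special cases, including abelian and metacyclic defect groups (see \cite[Theorems~2 and 5]{Otokita}). Part (ii) implies the inequality $LL(ZB)<\frac12(d-e)(d-e+1)p^e$ conjectured in \cite{Otokita}.

\begin{Corollary}\label{exponent}
Suppose that the defect group $D$ of $B$ has order $p^d>1$ and exponent $p^e$. Write $d=ke+r$ with $0\le r<e$.
\begin{enumerate}[(i)]
\item We have $LL(ZB)\le k(p^e-1)+p^r$, and this is optimal for all $p$, $d$ and $e$.
\item If $D$ is non-abelian, then $LL(ZB)<(d-e)p^e$.
\end{enumerate}
\end{Corollary}
\begin{proof}
The number \eqref{type} grows if we add a factor $C_p$, or if we replace $C_{p^a}\times C_{p^b}$ by $C_{p^{a+1}}\times C_{p^{b-1}}$ where $a\ge b\ge1$. Among the abelian groups of order at most $p^d$ and exponent at most $p^e$, it is therefore largest for $C_{p^e}^k\times C_{p^r}$. Now (i) follows from Theorem~\ref{absub}, and equality holds when $G$ is this group.

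Let $D$ be non-abelian. Its abelian subgroups have order at most $p^{d-1}\le p^{(d-e)e}$, so the same argument gives $LL(ZB)\le(d-e)(p^e-1)+1$. This proves (ii) if $d-e\ge2$. If $d-e=1$, then $LL(ZB)\le p^{e-1}+1<p^e$ by Theorem~\ref{main}.
\end{proof}

It remains to find the extremal blocks for odd $p$. We first study the case where $\Z(D)$ is central. For a central $p$-subgroup $P$ of a finite group $C$, let $I_{\le P}(C)=\Tr_P^C(FC)$ be the ideal of $ZFC$ spanned by the class sums with defect group $P$. It consists of the $z\in ZFC$ with $\Br_u(z)=0$ for all $p$-elements $u\in C\setminus P$. A lemma of Passman~\cite[Lemma~2]{Passman}, in the form of \cite[Lemma~1]{KOS}, states that
\begin{equation}\label{passman}
I_{\le P}(C)\cdot JZFC=I_{\le P}(C)\cdot JFP.
\end{equation}
If $D\cong W_{p^d}$, then $\Z(D)=\langle x\rangle$ has order $q$, and the non-central conjugacy classes of $D$ are cosets of $D'=\langle x^{q/p}\rangle$. Moreover, $(D')^+=(x-1)^{q-q/p}$ is a multiple of $(x-1)^2$ when $p>2$.

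\begin{Lemma}\label{central}
Let $p>2$, and let $b$ be a block of $FC$ with defect group $D\cong W_{p^d}$ such that $P:=\Z(D)=\langle x\rangle$ is central in $C$. Put $t:=x-1$ and $X:=I_{\le P}(C)1_b$. Then
\begin{enumerate}[(i)]
\item $X$ is a free $FP$-module of rank $l(b)-1$.
\item $X^2\subseteq t^2X$.
\item If $z\in Zb$ and $\pi_b(z)\in t^2FP$, then $z\in X+t^2FC$ and $zX\subseteq t^2X$.
\item If $I(b)\ne1$, then $X\ne0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $u\in C\setminus P$ be a $p$-element and $A:=\langle P,u\rangle$. Suppose that $(A,c)$ is a $b$-subpair. Then $A$ is an abelian maximal subgroup of every defect group of $b$ containing it, so $c$ has defect group $A$. Furthermore, $(A,c)$ is normalized by a conjugate of $D$ containing $A$, and the orbit of $u$ under this conjugate is $uD'$. Hence, for $z\in Zb$, we have
\begin{equation}\label{expand}
\Br_u(z)=\Br_A(z)=\sum_c\pi_{A,c}(z)1_c,
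\end{equation}
where the (possibly empty) sum runs over the $b$-subpairs $(A,c)$, and the coefficients of each $\pi_{A,c}(z)$ are constant on $uD'$.

Let $V:=\{v\in JZb:v^0=v\}$. By Lemma~\ref{known}(iv), $\dim V=l(b)-1$. For $z\in Zb$ put
\[z':=\sum_{w\in P}w(w^{-1}z)^0\in FP1_b+FP\cdot V.\]
This is the part of $z$ supported on the elements whose $p$-factor lies in $P$. Note also that $\pi_b(X)=0$.
\begin{enumerate}[(i)]
\item Let $v\in V$. By Lemma~\ref{known}(iv), each summand $\pi_{A,c}(v)1_c$ in \eqref{expand} is supported on $p$-regular elements. Thus $\pi_{A,c}(v)$ is a scalar. Being nilpotent, it is zero. This shows $FP\cdot V\subseteq X$. Conversely, if $z\in X$, then $z=z'\in f1_b+FP\cdot V$ for some $f\in FP$, and $f=\pi_b(z)=0$. Hence $X=FP\cdot V$. Since the elements of $V$ have $p$-regular support, a basis $v_1,\ldots,v_n$ of $V$ is an $FP$-basis of $X$.

\item Let $v,v'\in V$. By \eqref{passman} we can write $vv'=\sum_jf_jv_j$ with $f_j\in JFP$. Choose $k\in\mathbb Z$ with $k\equiv-1\pmod{|C|_p}$ and $k\equiv1\pmod{|C|_{p'}}$. By Galois conjugation of the character formula for the class multiplication constants, $g\mapsto g^k$ induces an automorphism of the algebra $ZFC$. It fixes $V$ elementwise and inverts $P$. So each $f_j$ is invariant under inversion, and $f_j\in t^2FP$ by Lemma~\ref{linear}.

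\item Let $u$ and $A$ be as above, and let $s\in\C_C(u)$ be $p$-regular. Since $1_c^0=1_c$, \eqref{expand} gives
\[z(wus)=\sum_c\pi_{A,c}(z)(wu)\,1_c(s)=z(us)\qquad(w\in D').\]
Therefore $z'':=z-z'\in(D')^+FC\subseteq t^2FC$. In particular $t^{q-2}z''=0$, and so $\pi_b(z'')\in t^2FP$. Write $z'\in f1_b+X$ with $f\in FP$. Then $f=\pi_b(z)-\pi_b(z'')\in t^2FP$, which proves $z\in X+t^2FC$. As $X$ is free over $FP$, we have $X\cap t^2FC=t^2X$. Since $X$ is an ideal of $Zb$, (ii) now implies $zX\subseteq t^2X$.

\item Suppose that $X=0$, so that $l(b)=1$. The block $\overline b$ of $F[C/P]$ dominated by $b$ has defect group $\overline D:=D/P\cong C_p\times C_p$, inertial quotient $I\cong I(b)$, and $l(\overline b)=1$. As in the proof of \cite[Lemma~11]{KS}, $I$ preserves the commutator map $\overline D\times\overline D\to D'$. So $I$ is a $p'$-subgroup of $\SL(2,p)$ and acts freely on $\overline D\setminus\{1\}$. We finish with a known argument for such blocks (compare \cite{KL}). The blocks in the non-trivial $\overline b$-subsections are nilpotent, and Brauer's formula for the number of irreducible characters gives
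\[\dim Z\overline b=1+\frac{p^2-1}{|I|}=\dim F\overline D^I.\]
Thus $Z\overline b\cong F\overline D^I$ by Lemma~\ref{known}(i). Since all $I$-orbits have length prime to $p$, the standard symmetrizing form of $F\overline D$ remains non-degenerate on $F\overline D^I$. By Lemma~\ref{known}(v), $\overline b$ is nilpotent, and so $I=1$.\qedhere
\end{enumerate}
\end{proof}

\begin{Theorem}\label{odd}
Let $p>2$, and let $B$ be a block of $FG$ whose defect group $D$ is non-abelian of order $p^d$. Then $LL(ZB)=p^{d-2}+1$ if and only if $D\cong W_{p^d}$, $I(B)\ne1$ and $I(B)$ acts trivially on $\Z(D)$. In all other cases $LL(ZB)\le p^{d-2}$.
\end{Theorem}
\begin{proof}
By Theorem~\ref{main} we may assume that $D\cong W_{p^d}$. Given a maximal $B$-subpair $(D,b_D)$, put $P:=\Z(D)$, $C:=\C_G(P)$ and $b:=b_D^C$. We use $t$ and $X$ as in Lemma~\ref{central}. The homomorphism
\[\sigma\colon ZB\to Zb,\qquad z\mapsto\Br_P(z)1_b\]
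satisfies $\pi_b\circ\sigma=\pi_B$.

Suppose first that $I(B)\ne1$ acts trivially on $P$. Then $\N_G(D,b_D)\le C$ and $I(b)=I(B)$, so $X\ne0$. By the Frattini argument, $C$ is the stabilizer of $b$ in $\N_G(P)$. For $a\in b$ it follows that
\[\sigma(\Tr_P^G(a)1_B)=\Tr_P^{\N_G(P)}(a)1_b=\Tr_P^C(a).\]
Since $X$ contains no units, this shows $X\subseteq\sigma(JZB)$. By Lemma~\ref{known}(i) there is some $z\in JZB$ with $\pi_B(z)=t$. Lemma~\ref{central}(iii) gives $(\sigma(z)-t1_b)X\subseteq t^2X$. Using $t^q=0$ and the freeness of $X$, we obtain
\[\sigma((JZB)^q)\supseteq\sigma(z)^{q-1}X=t^{q-1}X\ne0.\]
Hence $LL(ZB)=q+1$.

Now suppose that $LL(ZB)=q+1$. Since $JZFD\subseteq tFD$, we have $LL(ZFD)\le q$, so $B$ is not nilpotent. Assume that $I(B)=1$. By Alperin's fusion theorem, the fusion system $\mathcal F$ of $B$ then has an essential subgroup $E$. This is a maximal subgroup of $D$ containing $P$, so it is abelian of rank $2$. The group $\Aut_{\mathcal F}(E)$ acts faithfully on $E/\Phi(E)$ and has more than one Sylow $p$-subgroup. As a subgroup of $\GL(2,p)$ it therefore contains $\SL(2,p)$. By the extension axiom, the central involution of $\SL(2,p)$ extends to an $\mathcal F$-automorphism of $D$. Then $|I(B)|$ is even, a contradiction. Thus $I(B)\ne1$.

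Finally, assume that $I(B)$ acts non-trivially on the cyclic group $P$. Then Lemma~\ref{linear} gives
\begin{equation}\label{nolinear}
\pi_B(JZB)\subseteq t^2FP.
\end{equation}
We return to the proof of Theorem~\ref{main}, with $m=q$ and with the subpairs $(A,b_A)\le(D,b_D)$ chosen there. The $q-1$ factors in \eqref{product} lie in $J(FA^D)\subseteq tFA$. Since $t^q=0$, none of them lies in $t^2FA$.

If $i=1$, then $\pi_{A,b_A}(z_2)$ is one of these factors. Write it as $f+f'$, where $f\in FP$ and $f'$ is a linear combination of sums of non-central classes of $D$. Then $f'\in t^2FA$. Applying $\Br_D$ to $\Br_A(z_2)1_{b_A}=(f+f')1_{b_A}$ and multiplying by $1_{b_D}$, we find $f=\pi_B(z_2)$. By \eqref{nolinear}, the factor lies in $t^2FA$, a contradiction.

If $i>1$, then $u_1\in P$, and $u_1-1$ is one of the factors. Hence $u_1$ generates $P$, and $b_1=b$. Now \eqref{eqchain} shows that $t\sigma(z_2)\cdots\sigma(z_q)\ne0$. On the other hand, by \eqref{nolinear} and Lemma~\ref{central}(ii) and (iii), the product of any two elements of $\sigma(JZB)$ lies in $t^2FC$. Since $q-1$ is even, $t\sigma(z_2)\cdots\sigma(z_q)\in t^qFC=0$. This contradiction completes the proof.
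\end{proof}

\end{document}
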